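\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Nested ranges of independent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability $Q(n)$ that, during its first $n$ steps, a simple random walk on $\Z^d$ only visits sites which have already been found by a second, independent walk. Ben-Naim and Krapivsky conjectured that $\log(1/Q(n))$ is of order $n^{1/2}$ for $d=2$, $n^{3/4}$ for $d=3$ and $n$ for $d\ge4$. We determine the true order, which is smaller in each case. For $d=2$ it is $(\log n)^3$. For $d\ge3$ it is $n^{1-2/d}(\log n)^{2/d}$, and we identify the leading constant by a variational formula. We also treat the case where the inclusion is only required at time $n$.
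\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Let $d\ge2$ and let $X$ and $Y$ be independent simple random walks on $\Z^d$, in discrete time, both started at the origin. Write $X[a,b]=\{X_a,\dots,X_b\}$, and similarly for $Y$. We say that the two ranges are \emph{nested} up to time $n$ on the event
\[
\cN_n=\{Y[0,t]\subseteq X[0,t]\text{ for all }0\le t\le n\},
\]
and we set $Q(n)=\PP(\cN_n)$. Thus $X$ opens up territory, and $Y$ is never allowed to step outside it.

This ordering probability was introduced by Ben-Naim and Krapivsky \cite{BK}. On the basis of extensive simulations they conjectured that
\begin{equation}\label{conj}
\log\frac1{Q(n)}\asymp
\begin{cases}n^{1/2}&\text{if }d=2,\\ n^{3/4}&\text{if }d=3,\\ n&\text{if }d\ge4,\end{cases}
\end{equation}
and they left a theoretical derivation of the asymptotics as an open problem. They noted that $Q(n)\ge(2d)^{-n}$, since $Y$ may copy the steps of $X$. We know of no better rigorous lower bound.

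The question lies between two well studied subjects. The first is the large deviation theory of the range, which goes back to Donsker and Varadhan \cite{DV}. For two walks, the probability of a large \emph{intersection} was found by van den Berg, Bolthausen and den Hollander \cite{BBH} for Wiener sausages, and by Asselah and Schapira \cite{AS} for infinite ranges in dimensions $d\ge5$. The second subject is covering. We mention the work of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} on planar cover times, the estimates on early covering of a torus in \cite{CGPV} for $d=2$ and \cite{LSX} for $d\ge3$, and Bouchot's study \cite{Bou} of covering by a confined walk. In those works the set to be covered is given. Here it is chosen by the second walk, and each of its points comes with a deadline.

Our result involves the following variational problem. Let $d\ge3$ and $k\ge1$, and write $\|\cdot\|$ for the $L^2$ norm. Call a family $(f_i,\phi_i)_{1\le i\le k}$ of functions in $H^1(\R^d)$ \emph{admissible} if, for every $i$,
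\begin{equation}\label{adm}
\|f_i\|\le1,\qquad \|\phi_i\|=1,\qquad F_i:=\frac1k\sum_{j\le i}f_j^2\ge1\ \text{ a.e.\ on }\{\phi_i\ne0\}.
\end{equation}
Its \emph{cost} is $\frac1k\sum_{i}(\|\nabla f_i\|^2+\|\nabla\phi_i\|^2)$. Let $\chi_d(k)$ be the infimum of the cost over admissible families, and put
\[
\chi_d=\sup_{k\ge1}\chi_d(k),\qquad g=\sum_{t\ge0}\PP(X_t=0),\qquad a_d=\frac1{2d}\Big(\frac{2g}d\Big)^{2/d}.
\]

\begin{thm}\label{T:main}
\begin{enumerate}
\item Let $d=2$. There are constants $c_1,c_2>0$ such that for all large $n$,
\[
\exp\big(-c_1(\log n)^3\big)\le Q(n)\le\exp\big(-c_2(\log n)^3\big).
\]
\item Let $d\ge3$. Then $0<\chi_d<\infty$, and
\[
\lim_{n\to\infty}\frac{-\log Q(n)}{n^{1-2/d}(\log n)^{2/d}}=a_d\chi_d .
\]
Moreover $0\le\chi_d-\chi_d(k)\le Ck^{-(1-2/d)}$, where $C$ depends only on $d$.
\end{enumerate}
\end{thm}

In particular \eqref{conj} fails in every dimension $d\ge2$, and the decay is never exponential. The disagreement with the simulations is not surprising. In dimension two the exponent was fitted on times $n\le80$, when the relevant length scale (see \eqref{scales}) is only about five lattice spacings.

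\subsection{Some related problems}

To see what the deadlines contribute, we compare $Q(n)$ with
\[
Q^*(n)=\PP\big(Y[0,n]\subseteq X[0,n]\big).
\]
Let $\omega_d$ be the volume of the unit ball of $\R^d$, and $\lambda_d$ the principal Dirichlet eigenvalue of $-\Delta$ in that ball.

\begin{thm}\label{T:terminal}
\begin{enumerate}
\item If $d=2$ then $-\log Q^*(n)\asymp(\log n)^2$.
\item If $d\ge3$ then $-\log Q^*(n)\sim a_d\chi_d(1)\,n^{1-2/d}(\log n)^{2/d}$, and $\chi_d(1)<\chi_d$. Furthermore,
\[
\chi_3(1)=\min_{0<\rho<(3/4\pi)^{1/3}}\Big(\frac{\pi^2}{\rho^2}+4\pi\rho+\frac{4\pi^2\rho^4}{1-4\pi\rho^3/3}\Big),
\]
and for $d\ge8$,
\[
\chi_d(1)=\frac{d\lambda_d}{d-2}\Big(\frac{d(d-2)^2\omega_d}{2\lambda_d}\Big)^{2/d}.
\]
\end{enumerate}
\end{thm}

Numerically, $a_3\chi_3(1)\approx8.40$. So the deadlines change the order of the exponent in the plane, and change only the constant in higher dimensions.

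One may also ask how much territory $Y$ explores when the ranges are nested. Without conditioning, it visits about $n/g$ sites.

\begin{thm}\label{T:size}
Let $d\ge3$. There is $c>0$ such that for every $\eps>0$,
\[
\PP\Big(c\,\frac n{\log n}\le|Y[0,n]|\le\Big(\frac d{2g}+\eps\Big)\frac n{\log n}\ \Big|\ \cN_n\Big)\to1 .
\]
\end{thm}

\subsection{Main ideas in the proof; organisation of the paper}

We start with a heuristic for $d\ge3$. Rather than imitate one another, the walks can both stay in a ball of radius $L$ which $X$ covers. Each walk pays about $\exp(-cn/L^2)$ for this, so $L$ should be as large as possible. If $X$ visits the sites of the ball $u$ times on average, it leaves about $L^de^{-u/g}$ holes. Making $X$ fill the holes one by one is affordable when there are fewer than $L^{d-2}$ of them, and too expensive when there are many more. This suggests $u=2g\log L$ and $n\approx L^du$, which gives the order in Theorem~\ref{T:main}.

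In \eqref{adm}, time is cut into $k$ blocks, and $f_i^2$ and $\phi_i^2$ are the rescaled occupation densities of $X$ and $Y$ in the $i$th block. The constraint confines $Y$ to the region where the local time of $X$ has reached the level $u$.

To meet the deadlines, the ball has to grow, and one pays the above price on each dyadic time scale. For $d\ge3$ these prices increase geometrically, and the last scales dominate. For $d=2$ the level $u$ is of order $(\log L)^2$, so that a positive fraction of the $\log n$ scales each cost about $(\log n)^2$.

Section~\ref{S:lower} contains the estimates for the lower bound. We tilt $X$ into a reversible chain with a prescribed equilibrium measure, and use exponential tails for hitting times to show that the tilted walk fills a given set. This technique is taken from Berestycki and Yadin \cite[Section 2]{BY}; the change of measure also appears in Bolthausen \cite{Bol}. We need the sharp constant in the hitting estimate, and obtain it from a Dirichlet form inequality.

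Section~\ref{S:upper} contains the estimates for the upper bound. The main one, Proposition~\ref{P:cost}, says that a walk which covers a given set must have local time nearly $u$ at almost all of its points. Its proof conditions on the endpoints of excursions, as is customary for cover times \cite{DPRZ,CGPV}. The estimate is uniform in the set, so we may apply it to the range of $Y$ without summing over the possible ranges.

The theorems are proved in Section~\ref{S:proofs}. For $d\ge3$ the nesting condition is turned into a constraint on two occupation measures, to which we apply the method of Donsker and Varadhan \cite{DV}, including their device of folding the walk onto a torus.

\section{Quantitative estimates for the lower bound}\label{S:lower}

\subsection{Scales and notation}

Put $g_r=g$ if $d\ge3$ and $g_r=\frac2\pi\log r$ if $d=2$. Define $L=L(n)>1$, $u=u(n)$ and $v=v(n)$ by
\begin{equation}\label{scales}
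n=L^du,\qquad u=2g_L\log L,\qquad v=n/L^2 .
\end{equation}
Then
\begin{equation}\label{speed}
\frac v{2d}\sim a_d\,n^{1-2/d}(\log n)^{2/d}\quad(d\ge3),\qquad v=u\sim\frac{(\log n)^2}{\pi}\quad(d=2).
\end{equation}
In all dimensions $\log n=o(v)$, and for $d\ge3$ we also have $L=o(v)$. An event is \emph{negligible} if, for every $K$, its probability is at most $e^{-Kv}$ for large $n$. Constants $c,C>0$ may depend on $d$ and on any parameters that have been fixed, but never on $n$.

Let $P$ be the transition operator of the walk and $p_t(x,y)$ its $t$-step kernel. Let
\[
\cE(\psi)=\langle\psi,(1-P)\psi\rangle=\frac1{2d}\sum_{\{x,y\}}(\psi(x)-\psi(y))^2,
\]
where the sum is over edges. Write $\ell_t(x)=\#\{1\le s\le t:X_s=x\}$ and $\ell_t(A)=\sum_{x\in A}\ell_t(x)$.

Let $B(x,r)=\{y\in\Z^d:|y-x|<r\}$. For a walk started at $y$, let $G_r(y)$ be the expected number of visits to $0$ before leaving $B(0,r)$, and let $H_r(y,\cdot)$ be the law of the exit point. We use the following standard estimates \cite[Chapters 2 and 6]{LL}. As $r\to\infty$, for $z$ in the outer boundary of $B(0,r)$,
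\begin{equation}\label{green}
G_r(0)\sim g_r,\qquad G_r(y)\le Cr^{2-d}\ \ (|y|\ge r/5),\qquad H_r(y,z)\asymp r^{1-d}\ \ (|y|\le r/4).
\end{equation}
Also $p_t(x,y)\le Ct^{-d/2}$, and for each $R$ and all large $t$,
\begin{equation}\label{lclt}
p_t(x,y)\ge c_Rt^{-d/2}\quad\text{if }|x-y|\le R\sqrt t\text{ and }|x-y|_1\equiv t\bmod 2 .
\end{equation}

\subsection{Change of measure}

Let $\cF$ be the class of smooth functions $f$ on $\R^d$ with $\|f\|=1$ such that, for some $a,C>0$,
\[
C^{-1}e^{-a|x|_1}\le f(x)\le Ce^{-a|x|_1},\qquad|\nabla f|\le Cf .
\]
This class is invariant under the dilations $f\mapsto b^{d/2}f(b\,\cdot)$. It is dense in $\{f\in H^1:f\ge0,\|f\|=1\}$: add a small multiple of $\prod_i(\cosh x_i)^{-1}$ to a nonnegative function in $C_c^\infty$, and normalise.

Fix $f\in\cF$, and let $\psi$ be the multiple of $f(\cdot/L)$ with $\sum_x\psi(x)^2=1$. By convergence of Riemann sums, $\cE(\psi)\sim\|\nabla f\|^2/(2dL^2)$. The \emph{tilted walk} has transition probabilities and reversible law
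\[
\tilde p(x,y)=\frac{\psi(y)}{2d\,P\psi(x)}\quad(y\sim x),\qquad\pi(x)=\frac{\psi(x)P\psi(x)}{1-\cE(\psi)} .
\]
Since $|\nabla\log f|$ is bounded, we have, uniformly in $x\sim y$,
\begin{equation}\label{pi}
\pi(x)\sim L^{-d}f(x/L)^2,\qquad\tilde p(x,y)\sim1/(2d).
\end{equation}
Let $\tilde\PP_\pi$ and $\PP_\pi$ be the laws of the tilted and the simple walk started from $\pi$. On paths of $T$ steps the density of the first with respect to the second is $\prod_{t<T}\psi(X_{t+1})/P\psi(X_t)$. By stationarity and $\log x\le x-1$, the relative entropy is
\begin{equation}\label{entropy}
T\sum_x\pi(x)\log\frac{\psi(x)}{P\psi(x)}\le T\,\frac{\cE(\psi)}{1-\cE(\psi)}=(1+o(1))\frac{T\|\nabla f\|^2}{2dL^2}.
\end{equation}

\paragraph{Orientation.} We first bound the spectral gap of the tilted walk, and deduce the probability that it misses a given site (Proposition~\ref{P:hit}). Together with \eqref{entropy}, this gives the price of covering given sets by given times (Proposition~\ref{P:cover}). Repeating the construction on dyadic scales gives a lower bound on $Q(n)$ of the right order (Proposition~\ref{P:dyadic}).

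\subsection{Hitting estimates}

Let $\tilde\cE(w)=\sum_{\{x,y\}}\pi(x)\tilde p(x,y)(w(x)-w(y))^2$.

\begin{lem}\label{L:gap}
For all $w\in\ell^2(\pi)$ we have $\Var_\pi(w)\le CL^2\tilde\cE(w)$.
\end{lem}

\begin{proof}
By \eqref{pi}, the weights are comparable to those of the product measure proportional to $e^{-2a|x|_1/L}$. Poincar\'e inequalities tensorise and are stable under bounded changes of the weights, so it is enough to treat this measure on $\Z$. For $x\ge1$, Cauchy--Schwarz gives
\[
(w(x)-w(0))^2\le CLe^{ax/L}\sum_{y=1}^xe^{-ay/L}(w(y)-w(y-1))^2 .
\]
Multiply by $e^{-2ax/L}$ and sum over $x\ge1$. The right hand side becomes at most $CL^2\sum_{y\ge1}e^{-2ay/L}(w(y)-w(y-1))^2$. The negative half-line is treated in the same way.
\end{proof}

\begin{prop}\label{P:hit}
Fix $R>0$. Uniformly in $T\ge1$ and $y\in[-RL,RL]^d\cap\Z^d$,
\[
\tilde\PP_\pi(y\notin X[0,T])\le\exp\big(-(1-o(1))\,T\pi(y)/g_L\big).
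\]
\end{prop}

\begin{proof}
The kernel of the tilted walk killed at $y$ is nonnegative and self-adjoint on $\ell^2(\pi)$. Its norm is therefore $1-\lambda$, where $\lambda=\inf\{\tilde\cE(w):\|w\|_\pi=1,\ w(y)=0\}$. The probability in question is at most $(1-\lambda)^T$, so we need a lower bound on $\lambda$.

Fix a small $\eps>0$, and let $w(y)=0$. For $r\le\eps L$, the function $(1-P)G_r$ equals $\mathbf 1_{\{0\}}-H_r(0,\cdot)$, and $\cE(G_r)=G_r(0)$. Pair this function with $w(y+\cdot)$, sum by parts and use Cauchy--Schwarz to get
\[
\Big(\sum_zH_r(0,z)w(y+z)\Big)^2\le\frac{G_r(0)}{2d}\sum_{\{x,x'\}\cap B(y,r)\ne\emptyset}(w(x)-w(x'))^2
\le(1+C\eps+o(1))\frac{g_L}{\pi(y)}\tilde\cE(w).
\]
The last step uses \eqref{green} and \eqref{pi}. Let $\nu$ be the average of the laws $H_r(0,\cdot-y)$ over the integers $r\in[\eps L/2,\eps L]$. Then $\nu(w)^2$ obeys the same bound.

Each site belongs to the outer boundary of at most two of these balls. Hence \eqref{green} and \eqref{pi} give $\nu\le C_\eps\pi$, and so $|\nu(w)-\pi(w)|^2\le C_\eps\Var_\pi(w)$. By Lemma~\ref{L:gap},
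\[
\|w\|_\pi\le\Var_\pi(w)^{1/2}+|\pi(w)-\nu(w)|+|\nu(w)|
\le\Big(C_\eps L+\sqrt{(1+C\eps+o(1))g_L/\pi(y)}\Big)\tilde\cE(w)^{1/2}.
\]
Finally $g_L/\pi(y)\ge cL^dg_L$, which is much larger than $L^2$ for every $d\ge2$. As $\eps$ is arbitrary, $\lambda\ge(1-o(1))\pi(y)/g_L$.
\end{proof}

\subsection{Covering on schedule}

\begin{prop}\label{P:cover}
Fix $k\ge1$, $f_1,\dots,f_k\in\cF$, and compact sets $K_i\subset\R^d$ such that $F_i=\frac1k\sum_{j\le i}f_j^2>1$ on $K_i$. Let $D_i=LK_i\cap\Z^d$, and let $h\sim n/k$ be an even integer. Then
\[
\PP\big(D_i\subseteq X[0,ih]\text{ and }X_{ih}=0\text{ for all }i\le k\big)\ge\exp\Big(-\frac v{2d}\Big(\frac1k\sum_i\|\nabla f_i\|^2+o(1)\Big)\Big).
\]
\end{prop}

\begin{proof}
Choose $\delta\in(0,1/2)$ with $F_i\ge1+2\delta$ on $K_i$ for all $i$. Put
\[
m=\lceil L^{d-2-\delta}\rceil,\qquad s=\lceil L^2\rceil,\qquad T=h-(m+2)(s+1)\sim n/k .
\]

\medskip\noindent\textbf{Step 1: covering all but a few sites.}
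Let $\gamma_1,\dots,\gamma_k$ be independent paths of $T$ steps, where $\gamma_i$ is the stationary tilted walk associated with $f_i$. Let $U_i$ be the set of sites of $D_i$ missed by all of $\gamma_1,\dots,\gamma_i$. By Proposition~\ref{P:hit}, \eqref{pi} and \eqref{scales}, a site $y\in D_i$ belongs to $U_i$ with probability at most
\[
\exp\big(-(1-o(1))F_i(y/L)\,u/g_L\big)\le L^{-2-3\delta}.
\]
By Markov's inequality, $|U_i|\le m$ with probability tending to one.

Fix $\eps\in(0,1)$. Let $\cG$ be the event that $|U_i|\le m$ for all $i$, and that the first and last points of each $\gamma_i$ lie in $[-RL,RL]^d$. If $R$ is a large enough constant, then $K_i\subset[-R,R]^d$ for all $i$, and $\cG$ has probability at least $1-\eps$ for large $n$.

Recall that two laws satisfy $\log\PP(\cG)\ge-(\mathrm{Ent}(\tilde\PP|\PP)+\log2)/\tilde\PP(\cG)$, where $\mathrm{Ent}$ is the relative entropy. By \eqref{entropy}, independent \emph{simple} random walks with the same initial laws satisfy $\cG$ with probability at least
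\begin{equation}\label{PG}
\exp\Big(-\frac{1+o(1)}{1-\eps}\,\frac v{2dk}\sum_i\|\nabla f_i\|^2\Big).
\end{equation}
By averaging, this remains true for some deterministic starting points $x_1,\dots,x_k$ in $[-RL,RL]^d$.

\medskip\noindent\textbf{Step 2: filling the holes.}
In the $i$th block of $h$ steps, we ask $X$ to do the following.
\begin{itemize}
\item It goes from $0$ to $x_i$ in $s$ or $s+1$ steps, as parity dictates.
\item It makes $T$ further steps, which we take as $\gamma_i$.
\item It visits the sites of $U_i$ in lexicographic order, using $s$ or $s+1$ steps for each.
\item It spends the rest of the block travelling to the origin.
\end{itemize}
We also require $(\gamma_1,\dots,\gamma_k)\in\cG$. Then at least $s$ steps remain for the last journey, and its parity is right because $h$ is even. Apart from the paths $\gamma_i$ there are at most $k(m+2)$ journeys, each of conditional probability at least $n^{-d}$ by \eqref{lclt}. By the Markov property, the whole event has probability at least $n^{-dk(m+2)}$ times \eqref{PG}. Since $m\log n=o(v)$ and $\eps$ is arbitrary, the proof is complete.
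\end{proof}

\subsection{A dyadic construction}

For a finite nonempty set $D\subset\Z^d$, let $\lambda(D)$ be the minimum of $\cE(\psi)$ over unit vectors $\psi$ supported in $D$. Let $x_D$ be a point where a nonnegative minimiser is largest. For even $t$, every term in the spectral expansion of the killed return probability is nonnegative. Keeping only the principal term gives
\begin{equation}\label{stay}
\PP_{x_D}(Y[0,t]\subseteq D,\ Y_t=x_D)\ge(1-\lambda(D))^t/|D| .
\end{equation}
For a cube centred at the origin the minimiser is a product of cosines, and $x_D=0$.

Choose $f\in\cF$ and $a>0$ such that $f>1$ on $[-a,a]^d$, and let $\Lambda(n)=[-aL,aL]^d\cap\Z^d$. By Proposition~\ref{P:cover} with $k=1$ and by \eqref{stay}, for large even $n$ and all even $t\le2n$,
\begin{equation}\label{cube}
\PP(\Lambda(n)\subseteq X[0,n],\ X_n=0)\ge e^{-Cv(n)},\qquad\PP(Y[0,t]\subseteq\Lambda(n),\ Y_t=0)\ge e^{-Cv(n)} .
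\end{equation}
When $s$ is a power of two, define
\[
\cS(s)=\cN_s\cap\{X_s=Y_s=0\}\cap\{\Lambda(s/2)\subseteq X[0,s]\}.
\]

\begin{prop}\label{P:dyadic}
For all large powers of two $s$, we have $\PP(\cS(s))\ge e^{-Cv(s)}$ if $d\ge3$, and $\PP(\cS(s))\ge e^{-C(\log s)^3}$ if $d=2$.
\end{prop}

\begin{proof}
For a large fixed $s_0$, by \eqref{cube} there is a closed path of $s_0$ steps which covers $\Lambda(s_0/2)$. Both walks may follow it, so $\PP(\cS(s_0))>0$.

Suppose that $\cS(s)$ holds. During $[s,2s]$, let $X$ cover $\Lambda(s)$, let $Y$ stay in $\Lambda(s/2)$, and let both finish at the origin. Then $\cS(2s)$ holds. By \eqref{cube},
\[
\PP(\cS(2s))\ge e^{-Cv(s)}\PP(\cS(s)).
\]
Iterating this inequality and using \eqref{speed} gives the result.
\end{proof}

\section{Quantitative estimates for the upper bound}\label{S:upper}

\subsection{Covering requires local time}

\begin{prop}\label{P:cost}
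Let $\theta\in(0,1)$ if $d\ge3$, and let $\theta=1/5$ if $d=2$. There is $\eta>0$ such that for all large $n$, all $t\le n$ and all $A\subset\Z^d$,
\[
\PP\Big(A\subseteq X[0,t],\ \ \#\{x\in A:\ell_t(x)\le\theta u\}\ge L^{d-\eta}\Big)\le\exp\big(-L^{d-2+\eta}\big).
\]
In particular this event is negligible, uniformly in $t$ and $A$.
\end{prop}

\begin{proof}
We may assume that $|A|\le n+1$.

\medskip\noindent\textbf{Step 1: choice of parameters.}
If $d\ge3$, choose $\beta>0$ with $d\beta<2-2\theta$ and put $\alpha_0=2\theta$. If $d=2$, put $\beta=1/2$ and $\alpha_0=4/5$. Let $m=\lceil L^\beta\rceil$ and $G=G_m(0)$. In both cases \eqref{green} gives
\[
\theta u/G\sim\alpha_0\log L,\qquad\alpha_0<2-d\beta .
\]
Fix $\alpha\in(\alpha_0,2-d\beta)$, put $\sigma=(\sqrt\alpha-\sqrt{\alpha_0})^2$, and fix $\eta>0$ with $4\eta<\min(\sigma,2-d\beta-\alpha)$. Let $K=L^{d-d\beta-2\eta}$.

\medskip\noindent\textbf{Step 2: excursions.}
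Split $A\setminus B(0,m)$ into its $(3m)^d$ residue classes modulo $3m$, and fix one class $A'$. An \emph{excursion} starts when $X$ enters $B(x,m/4)$ for some $x\in A'$, and ends when $X$ next leaves $B(x,m)$. The following excursion starts at the first such entrance after that. Every visit to $x\in A'$ occurs during an excursion around $x$.

Fix $J\le n$, and consider the first $J$ excursions (all of them, if there are fewer). Condition on their number and on their first and last points. By the strong Markov property they are now independent, and each is a simple random walk conditioned on its exit point. An excursion around $x$ from $x+y$ to $x+z$ hits $x$ with probability
\[
p=\frac{G_m(y)}{G}\,\frac{H_m(0,z)}{H_m(y,z)}\le\frac{Cm^{2-d}}{g_m}=o(1),
\]
by \eqref{green}. If it does hit $x$, the number $\xi$ of its visits to $x$ is geometric with mean $G$, whatever the exit point. Hence for $b>0$,
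\[
\E e^{-b\xi/G}=\frac1{1+G(e^{b/G}-1)}\le\frac1{1+b}.
\]
Let $W_x$ be the sum of the probabilities $p$ over the excursions around $x$, and let $N_x$ be the total number of visits that they make to $x$. Conditionally, the $W_x$ are constants and the $N_x$ are independent, with
\begin{equation}\label{Nx}
\PP(N_x=0)\ge e^{-(1+o(1))W_x},\qquad\E e^{-bN_x/G}\le e^{-W_xb/(1+b)} .
\end{equation}

\medskip\noindent\textbf{Step 3: two kinds of sites.}
Suppose first that more than $K$ sites of $A'$ have $W_x\le\alpha\log L$. By \eqref{Nx}, the conditional probability that all of them are visited is at most
\[
\big(1-L^{-\alpha-o(1)}\big)^K\le\exp\big(-L^{d-2+2\eta}\big).
\]
Next let $W_x>\alpha\log L$. Chebyshev's inequality with $1+b=\sqrt{\alpha/\alpha_0}$ gives
\[
\PP(N_x\le\theta u)\le L^{-\sigma+o(1)}\le L^{-3\eta}.
\]
The number $Z$ of sites with $W_x>\alpha\log L$ and $N_x\le\theta u$ therefore satisfies $\E e^Z\le\exp(2L^{-3\eta}|A'|)$. So $Z$ exceeds $2L^{-3\eta}|A'|+K$ with probability at most $e^{-K}\le\exp(-L^{d-2+2\eta})$.

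Thus, outside an event of probability $2\exp(-L^{d-2+2\eta})$, the following implication holds:
\begin{equation}\label{impl}
\min_{x\in A'}N_x\ge1\quad\Longrightarrow\quad\#\{x\in A':N_x\le\theta u\}\le2K+2L^{-3\eta}|A'| .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By a union bound, \eqref{impl} holds for all classes and all $J\le n$ with probability at least $1-\exp(-L^{d-2+\eta})$. Suppose that it does, and that $A\subseteq X[0,t]$. In each class take $J$ to be the number of excursions begun by time $t$. Then $N_x\ge1$ throughout the class, and $N_x=\ell_t(x)$ except possibly at the centre of the last excursion. Summing over the classes, the number of $x\in A$ with $\ell_t(x)\le\theta u$ is at most
\[
|B(0,m)|+(3m)^d(2K+1)+2L^{-3\eta}(n+1)<L^{d-\eta}.\qedhere
\]
\end{proof}

\subsection{Discovery of new sites}

\begin{lem}\label{L:new}
For each $\delta>0$ there is $c>0$ such that for all large integers $r$, and all $A\subseteq[-r,r]^d\cap\Z^d$ with $|A|\ge\delta r^d$,
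\[
\PP\big(|Y[0,r^2]\cap A|\ge cr^2/g_r\big)\ge c .
\]
\end{lem}

\begin{proof}
Let $\Gamma_t(x)=\sum_{s\le t}p_s(0,x)$. The bounds on $p_s$ give $\Gamma_{r^2}(0)\asymp g_r$, and $\Gamma_{r^2}(x)\ge cr^{2-d}$ for $x\in A$. Decomposing at the first visit to $x$,
\[
\frac{\Gamma_{r^2}(x)}{\Gamma_{r^2}(0)}\le\PP(x\in Y[0,r^2])\le\frac{\Gamma_{2r^2}(x)}{\Gamma_{r^2}(0)} .
\]
Hence $\E|Y[0,r^2]\cap A|\ge c\delta r^2/g_r$ and $\E|Y[0,r^2]|\le Cr^2/g_r$. The strong Markov property at the first of two hitting times gives $\E|Y[0,r^2]|^2\le2(\E|Y[0,r^2]|)^2$. We conclude with the Paley--Zygmund inequality.
\end{proof}

\begin{lem}\label{L:small}
There are $c,C>0$, depending only on $d$, such that $\PP(|Y[0,t]|\le r^d)\le e^{-ct/r^2}$ for all large integers $r$ and all $t\ge Cr^dg_r$.
\end{lem}

\begin{proof}
Cut $[0,t]$ into $\lfloor t/r^2\rfloor$ trials of $r^2$ steps, and let $c_0$ be the constant of Lemma~\ref{L:new} for $\delta=1$. A trial succeeds if it finds at least $c_0r^2/g_r$ new sites, or if the range exceeds $r^d$ when it starts. By Lemma~\ref{L:new}, each trial succeeds with conditional probability at least $c_0$.

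If $|Y[0,t]|\le r^d$, there are at most $r^{d-2}g_r/c_0$ successes. For large $C$ this is less than a fraction $c_0/2$ of the trials, and a binomial tail bound finishes the proof.
\end{proof}

\subsection{Tail estimates for occupation times}

\begin{lem}\label{L:planar}
Let $d=2$. For large $n$, all $x$ and all $A$ with $|A|\le L^2$, we have $\PP_x(\ell_n(A)\ge n/12)\le e^{-cu}$.
\end{lem}

\begin{proof}
Let $T=\lceil bL^2\rceil$. If the constant $b$ is large enough, then uniformly in $x$,
\[
\E_x\ell_T(A)\le\sum_{t=1}^T\min(1,CL^2/t)\le T/48 .
\]
Since $e^y\le1+2y$ on $[0,1]$, we get $\E_xe^{\ell_T(A)/T}\le e^{1/24}$. By the Markov property, the probability is at most $\exp(-\frac n{12T}+\frac1{24}\lceil\frac nT\rceil)$. Finally $n/T\sim u/b\to\infty$.
\end{proof}

The next lemma is a form of the Donsker--Varadhan upper bound. Let $\bar X$ be the projection of $X$ on the torus $\T=(\Z/N\Z)^d$, and use $P$ and $\cE$ also on $\T$. Let $\mu=\frac1h\sum_{t=1}^h\delta_{\bar X_t}$.

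\begin{lem}\label{L:DV}
Let $\mathcal C$ be a nonempty closed convex set of probability measures on $\T$. For every starting point $x$,
\[
\PP_x(\mu\in\mathcal C)\le eN^{d/2}\exp\Big(-h\min_{m\in\mathcal C}\cE(\sqrt m)\Big).
\]
\end{lem}

\begin{proof}
For $V:\T\to\R$, let $\kappa=\kappa(V)=\max_m(m(V)-\cE(\sqrt m))$, the maximum being over probability measures. This is the top eigenvalue of $P-1+V$. Its positive eigenfunction $\psi$ satisfies
\[
0<P\psi=(1+\kappa-V)\psi\le e^{\kappa-V}\psi .
\]
It follows that $V\le\kappa+1$. It also follows, by the Schur test with the vector $e^{-V/2}\psi$, that $S=e^{V/2}Pe^{V/2}$ has norm at most $e^\kappa$. Therefore
\[
\E_xe^{h\mu(V)}=\big(Pe^{V/2}S^{h-1}e^{V/2}\mathbf 1\big)(x)\le eN^{d/2}e^{h\kappa}.
\]
By Chebyshev's inequality, the lemma holds with the minimum replaced by
\[
\sup_V\ \min_{m'\in\mathcal C}\ \min_m\ \big(m'(V)-m(V)+\cE(\sqrt m)\big).
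\]
Since $m\mapsto\cE(\sqrt m)$ is convex and continuous, the minimax theorem allows us to take the supremum over $V$ first. This forces $m=m'$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proofs}

\subsection{Dimension two}\label{S:plane}

The lower bound follows from Proposition~\ref{P:dyadic}, because $Q$ is nonincreasing.

For the upper bound, let $n_j=12^j$, $L_j=L(n_j)$, $u_j=u(n_j)$ and $r_j=\lfloor L_j\rfloor$. We only consider the indices $J/2\le j\le J$, where $J=\lfloor\log_{12}n\rfloor$. Call $j$ \emph{wide} if $|Y[n_{j-1},n_j]|>r_j^2$. These events are independent. By Lemma~\ref{L:small}, $j$ fails to be wide with probability at most $e^{-cu_j}$.

Condition on $Y$. For each wide $j$, choose a set $A_j\subset Y[n_{j-1},n_j]$ of $r_j^2$ sites. On $\cN_n$ we have $A_j\subseteq X[0,n_j]$. By Proposition~\ref{P:cost}, outside an event of probability $\sum_j\exp(-L_j^\eta)\le\exp(-n^c)$, this implies that for every wide $j$,
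\[
\ell_{n_j}(A_j)\ge\tfrac15u_j\big(r_j^2-L_j^{2-\eta}\big)\ge n_j/6 .
\]
At most $n_{j-1}=n_j/12$ of these visits occur by time $n_{j-1}$. So $X$ spends at least $n_j/12$ steps in $A_j$ during $(n_{j-1},n_j]$. By Lemma~\ref{L:planar} and the Markov property, the conditional probability that this happens for every wide $j$ is at most $\prod_{j\text{ wide}}e^{-cu_j}$. Averaging over $Y$,
\[
Q(n)\le e^{-n^c}+\prod_{J/2\le j\le J}\big(\PP(j\text{ is not wide})+e^{-cu_j}\big)\le e^{-n^c}+\prod_{J/2\le j\le J}2e^{-cu_j}.
\]
Since $u_j\ge cj^2$, this is at most $\exp(-c_2(\log n)^3)$. \qed

\subsection{Finitely many deadlines}

From now until Section~\ref{S:related} we assume that $d\ge3$. For $k\ge1$ and even $h$, let
\[
q_k(h)=\PP\big(Y[0,ih]\subseteq X[0,ih]\text{ for }i=1,\dots,k\big).
\]

\begin{prop}\label{P:k}
Fix $k$ and let $n=kh$. As $h\to\infty$ through even integers,
\[
-\log q_k(h)=\frac v{2d}\big(\chi_d(k)+o(1)\big).
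\]
\end{prop}

Note that $\chi_d(k)<\infty$: take all the $f_i$ equal to one function which exceeds $\sqrt k$ on a small ball, and support the $\phi_i$ in that ball. The lower bound on $q_k$ requires regular profiles, which the next lemma provides.

\begin{lem}\label{L:smooth}
The value of $\chi_d(k)$ is unchanged if we require that $f_i\in\cF$, that $\phi_i\in C_c^\infty$, and that $F_i>1$ on the support of $\phi_i$.
\end{lem}

\begin{proof}
Take an admissible family, which we may assume to be nonnegative. By truncating and renormalising, we may assume that $\phi_i\le b$ for a constant $b$. We may also assume that $\|f_i\|=1$: replace $f_i$ by $(f_i^2+(1-\|f_i\|^2)w^2)^{1/2}$, where $\|w\|=1$ and $\|\nabla w\|$ is small. These changes increase the cost by an arbitrarily small amount.

Fix a small $\delta>0$. Choose $\tilde f_j\in\cF$ close to $f_j$ in $H^1$, and put
\[
e=\sum_j|\tilde f_j-f_j|,\qquad\tilde\phi_i=(\phi_i-be/\delta)_+ .
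\]
As $\tilde f_j\to f_j$, we have $\tilde\phi_i\to\phi_i$ in $L^2$ and $\|\nabla\tilde\phi_i\|\le\|\nabla\phi_i\|+o(1)$. Almost everywhere on $\{\tilde\phi_i>0\}$ we have $e<\delta$, and hence $\tilde F_i^{1/2}\ge F_i^{1/2}-e\ge1-\delta$.

The set $\{\tilde F_i^{1/2}\ge1-\delta\}$ is compact. So after mollifying and normalising $\tilde\phi_i$, we obtain a smooth function with compact support in $\{\tilde F_i^{1/2}>1-2\delta\}$. Finally, dilate all the functions by $f\mapsto a^{d/2}f(a\,\cdot)$ with $a^{d/2}=(1-2\delta)^{-1}$. This gives a family of the required kind and multiplies the cost by $a^2$, which tends to $1$ with $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:k}: lower bound on $q_k$]
Take a family as in Lemma~\ref{L:smooth}. Let $K_i$ be the support of $\phi_i$, and $D_i=LK_i\cap\Z^d$. The test function $\phi_i(\cdot/L)$ shows that
\[
\lambda(D_i)\le(1+o(1))\|\nabla\phi_i\|^2/(2dL^2).
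\]
Let $\Gamma_i$ be a shortest lattice path from $0$ to $x_{D_i}$. Its length $|\Gamma_i|$ is $O(L)$.

We ask $X$ to begin by running back and forth along each $\Gamma_i$, which takes $b=2\sum_i|\Gamma_i|$ steps. It then realises the event of Proposition~\ref{P:cover} with blocks of length $h-b$. We ask $Y$, in its $i$th block, to follow $\Gamma_i$, to make a loop of $h-2|\Gamma_i|$ steps inside $D_i$, and to return along $\Gamma_i$. Then
\[
Y[0,ih]\subseteq\bigcup_{j\le i}(\Gamma_j\cup D_j)\subseteq X[0,ih]\qquad\text{for every }i\le k.
\]
The prescribed steps have probability $e^{-O(L)}=e^{-o(v)}$. Proposition~\ref{P:cover} and \eqref{stay} now give
\[
q_k(h)\ge\exp\Big(-\frac v{2d}\Big(\frac1k\sum_i\big(\|\nabla f_i\|^2+\|\nabla\phi_i\|^2\big)+o(1)\Big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:k}: upper bound on $q_k$]
Let $\alpha=\liminf\,(-\frac{2d}v\log q_k(h))$, which is finite by the lower bound. We work along a sequence which attains this limit, and show that $\chi_d(k)\le\alpha$.

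Fix a large $M$ and a small $\delta>0$. Let $r=\lfloor L/\log L\rfloor$ and $N=r\lceil ML/r\rceil\sim ML$. Partition $\T=(\Z/N\Z)^d$ into cubes of $r^d$ sites; there are $O((\log L)^d)$ of them. Let $\bar X,\bar Y$ be the projected walks, and let $\mu_i,\nu_i$ be their normalised occupation measures over the times $((i-1)h,ih]$.

\medskip\noindent\textbf{Step 1: $Y$ fills the cubes where it spends its time.}
Call a cube \emph{open} at time $t$ if at least $\delta r^d$ of its sites lie outside $\bar Y[0,t]$. Call a time $t$ \emph{fresh} if the cube containing $\bar Y_t$ is open at time $t$. We claim that the event that more than $\delta h$ of the times $t\le n$ are fresh is negligible.

Start a trial of $r^2$ steps at the first fresh time, and start each subsequent trial at the first fresh time at or after the end of the previous one. On the event in question there are at least $\delta h/r^2$ trials. By Lemma~\ref{L:new}, each trial finds at least $cr^2$ new sites of $\T$ with conditional probability at least $c$. This can happen at most $N^d/(cr^2)=o(h/r^2)$ times. So the event has probability at most $\exp(-cn/r^2)$. This proves the claim, because $n/r^2\sim v(\log L)^2$.

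\medskip\noindent\textbf{Step 2: a constraint on the occupation measures.}
Conditionally on $Y$, apply Proposition~\ref{P:cost} with $\theta=1-\delta$, $t=ih$ and $A=Y[0,ih]$, for each $i\le k$. Suppose that the event defining $q_k(h)$ occurs, and that none of these negligible events, nor that of Step~1, does.

Let $B$ be a cube which is not open at time $ih$. At least $(1-\delta)r^d-L^{d-\eta}\ge(1-2\delta)r^d$ of its sites have a preimage $x$ with $\ell_{ih}(x)>(1-\delta)u$. Since $kh=L^du$, it follows that
\begin{equation}\label{heavy}
\frac1k\sum_{j\le i}\mu_j(B)\ge(1-3\delta)(r/L)^d .
\end{equation}
So a cube for which \eqref{heavy} fails is open at time $ih$, and hence at all earlier times. By Step~1,
\begin{equation}\label{constraint}
\nu_i\big(\text{union of the cubes for which \eqref{heavy} fails}\big)\le\delta\qquad(1\le i\le k).
\end{equation}

\medskip\noindent\textbf{Step 3: large deviations.}
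Cover the probability measures on $\T$ by closed convex cells, each obtained by confining the mass of every cube to an interval of length $1/L$. There are $\exp(O((\log L)^{d+1}))=e^{o(v)}$ ways of choosing cells for the $2k$ measures $\mu_i,\nu_i$.

For each choice which is compatible with \eqref{constraint}, apply Lemma~\ref{L:DV} to each block of each walk, using independence and the Markov property. Since $q_k(h)\ge e^{-Cv}$, the negligible events may be ignored. Selecting the choice with the largest bound, we obtain nonnegative unit vectors $f_i^n,\phi_i^n\in\ell^2(\T)$ with
\begin{equation}\label{energy}
\frac1k\sum_i2dL^2\big(\cE(f_i^n)+\cE(\phi_i^n)\big)\le\alpha+o(1).
\end{equation}
Their squares give each cube the same mass, to within $1/L$, as some measures satisfying \eqref{constraint}. Hence, for large $n$, the measure $(\phi_i^n)^2$ gives mass at most $2\delta$ to the union of the cubes $B$ such that
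\begin{equation}\label{light}
\frac1k\sum_{j\le i}\sum_{x\in B}f_j^n(x)^2<(1-4\delta)(r/L)^d .
\end{equation}

\medskip\noindent\textbf{Step 4: passing to the continuum.}
Rescale these vectors to piecewise constant functions of unit norm on the torus $\R^d/M\Z^d$. By \eqref{energy} and the discrete form of Rellich's theorem, a subsequence converges in $L^2$ to functions $f_i,\phi_i\in H^1$ of unit norm. By lower semicontinuity, their cost is at most $\alpha$.

The rescaled cubes have side $rM/N\sim r/L\to0$. So the cube averages of the rescaled functions $\frac1k\sum_{j\le i}(f_j^n)^2$ converge to $F_i$ in $L^1$. Pass to a subsequence along which everything converges a.e. Then \eqref{light} and Fatou's lemma give
\[
\int\phi_i^2\,\mathbf 1\{F_i<1-5\delta\}\le2\delta .
\]
Now let $\delta\to0$, and use Rellich's theorem and Fatou's lemma again. We obtain a family on $\R^d/M\Z^d$ which satisfies \eqref{adm} and has cost at most $\alpha$.

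\medskip\noindent\textbf{Step 5: unfolding the torus.}
Identify the torus with $[0,M]^d$, and let $\rho(x)$ be the distance from $x$ to the boundary of this cube. By averaging over translations, we may assume that
\[
\sum_i\int_{\{\rho<2\sqrt M\}}\phi_i^2\le4dk/\sqrt M .
\]
Let $\zeta=\min(1,\rho/\sqrt M)$ and $\zeta'=\min(1,(\rho/\sqrt M-1)_+)$, both extended by zero outside the cube. Since $\zeta=1$ wherever $\zeta'>0$, the family $(\zeta f_i,\ \zeta'\phi_i/\|\zeta'\phi_i\|)$ is admissible on $\R^d$.

Multiplication by either cutoff increases the norm of the gradient by at most $M^{-1/2}$, and $\|\zeta'\phi_i\|\to1$ as $M\to\infty$. Letting $M\to\infty$ gives $\chi_d(k)\le\alpha$.
\end{proof}

\subsection{Dimensions three and higher}

Fix $k$. If $h$ is the largest even integer not exceeding $n/k$, then $Q(n)\le q_k(h)$.

For the converse we give $X$ a head start of one block. Let $h$ now be the smallest even integer with $h\ge n/k$, and let $s\in[h,2h)$ be a power of two. Consider the following three requirements.
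\begin{itemize}
\item The event $\cS(s)$ holds.
\item The walk $Y$ stays in $\Lambda(s/2)$ during $[s,s+h]$, and $Y_{s+h}=0$.
\item The walks $X'_t=X_{s+t}$ and $Y'_t=Y_{s+h+t}$ satisfy the event defining $q_k(h)$.
\end{itemize}
The first two give nested ranges up to time $s+h$. For $(i-1)h\le t\le ih$, the third gives
\[
Y_{s+h+t}\in X[0,s+ih]\subseteq X[0,s+h+t].
\]
So together they imply $\cN_n$. By Proposition~\ref{P:dyadic}, \eqref{cube} and the Markov property,
\[
Q(n)\ge e^{-Cv(h)}q_k(h),
\]
where $C$ does not depend on $k$. Since $v(h)/v(n)\to k^{-(1-2/d)}$, Proposition~\ref{P:k} yields
\[
\chi_d(k)\le\liminf_{n\to\infty}\frac{-2d\log Q(n)}{v}\le\limsup_{n\to\infty}\frac{-2d\log Q(n)}{v}\le\chi_d(k)+Ck^{-(1-2/d)} .
\]
This holds for every $k$. Hence the limit exists, is finite and equals $\chi_d$, with the stated rate of approximation.

Finally, in an admissible family each $\phi_i$ vanishes outside the set $\{F_k\ge1\}$, whose volume is at most one. The Faber--Krahn inequality gives $\chi_d\ge\lambda_d\omega_d^{2/d}>0$. In view of \eqref{speed}, Theorem~\ref{T:main} is proved. \qed

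\subsection{Proof of Theorems \ref{T:terminal} and \ref{T:size}}\label{S:related}

\begin{proof}[Proof of Theorem~\ref{T:terminal}]
As $Y$ may undo its last step, $Q^*(n+1)\ge Q^*(n)/(2d)$. It is therefore enough to consider even $n$.

Let $d=2$. The lower bound on $Q^*$ follows from \eqref{cube}. For the upper bound we argue as in Section~\ref{S:plane}, on a single scale. By Lemma~\ref{L:small}, with probability at least $1-e^{-cu}$ the set $Y[0,n]$ has a subset $A$ of $\lfloor L\rfloor^2$ sites. By Proposition~\ref{P:cost} and Lemma~\ref{L:planar}, $X$ covers such a set by time $n$ with probability at most $\exp(-L^\eta)+e^{-cu}$.

Let $d\ge3$. The asymptotics are the case $k=1$ of Proposition~\ref{P:k}, and it remains to study the constant. Define
\[
e(\rho)=\inf\{\|\nabla f\|^2:\|f\|\le1,\ f\ge1\text{ on }\{|x|<\rho\}\}.
\]
Given an admissible family for some $k$, put $f=\sqrt{F_k}$ and define $\rho$ by $\omega_d\rho^d=|\{f\ge1\}|$. By convexity and the P\'olya--Szeg\H o inequality,
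\[
\frac1k\sum_i\|\nabla f_i\|^2\ge\|\nabla f\|^2\ge e(\rho).
\]
By the Faber--Krahn inequality, $\|\nabla\phi_i\|^2\ge\lambda_d\rho^{-2}$ for each $i$. When $k=1$ these bounds are approached by radial functions, so
\begin{equation}\label{radial}
\chi_d(1)=\inf_{\rho>0}\big(e(\rho)+\lambda_d\rho^{-2}\big).
\end{equation}
For general $k$, the function $\phi_1$ lives on $\{f_1^2\ge k\}$, which has volume at most $1/k$. Hence $\|\nabla\phi_1\|^2\ge\lambda_d(k\omega_d)^{2/d}$. If the cost is at most $\chi_d+1$, then $\lambda_d\rho^{-2}\le\chi_d+1$, and so the cost is at least
\[
\chi_d(1)+\tfrac1k\big(\lambda_d(k\omega_d)^{2/d}-\chi_d-1\big).
\]
Taking $k$ large shows that $\chi_d>\chi_d(1)$.

To compute $e(\rho)$, we may take $f$ radial and equal to $1$ on the ball. For $d=3$, write $f(x)=y(|x|)/|x|$ outside the ball, so that $y(\rho)=\rho$. Then
\[
\|\nabla f\|^2=4\pi\Big(\rho+\int_\rho^\infty y'^2\Big),\qquad\|f\|^2=\frac{4\pi}3\rho^3+4\pi\int_\rho^\infty y^2 .
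\]
Cauchy--Schwarz gives $\rho^4\le4\int y^2\int y'^2$, with equality for exponentials. Thus $e(\rho)=4\pi\rho+4\pi^2\rho^4/(1-4\pi\rho^3/3)$ if $4\pi\rho^3/3<1$, and $e(\rho)=\infty$ otherwise. Since $\lambda_3=\pi^2$, this is the stated formula.

For $d\ge8$, we use that $e(\rho)$ is at least the capacity $d(d-2)\omega_d\rho^{d-2}$ of the ball. Equality holds if the equilibrium potential $\min(1,(\rho/|x|)^{d-2})$ has norm at most one. With the capacity in place of $e(\rho)$, the infimum in \eqref{radial} is attained at $\omega_d\rho^d=2\lambda_d/(d(d-2)^2)$ and has the stated value. At this radius the squared norm of the potential is
\[
\omega_d\rho^d\Big(1+\frac d{d-4}\Big)=\frac{4\lambda_d}{d(d-2)(d-4)} .
\]
The test function $1-|x|^2$ gives $\lambda_d\le d(d+4)/2$, so this quantity is at most one for $d\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:size}]
We know that $Q(n)\ge e^{-Cv}$, so negligible events remain unlikely under the conditioning. Apply Proposition~\ref{P:cost} with $A=Y[0,n]$. For any $\theta<1$, with conditional probability tending to one,
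\[
\theta u\big(|Y[0,n]|-L^{d-\eta}\big)\le n=L^du .
\]
Since $L^d\sim dn/(2g\log n)$, this gives the upper bound. For the lower bound, Lemma~\ref{L:small} with $r=\lfloor bL\rfloor$ shows that $\PP(|Y[0,n]|\le r^d)\le e^{-cv/b^2}$. If $b$ is a small enough constant, this is $o(Q(n))$.
\end{proof}

\section{Open problems and conjectures}

\paragraph{The constant in the plane.} For $d=2$ we have found the order of $\log Q(n)$, but not the constant.

\medskip\noindent\textbf{Conjecture.} If $d=2$, then $-\log Q(n)/(\log n)^3$ converges as $n\to\infty$.

\medskip Two ingredients are missing. First, Proposition~\ref{P:cost} should hold for all $\theta<1$. The level $u=\frac4\pi(\log L)^2$ is the one which governs the cover time in \cite{DPRZ}, so a multiscale argument is presumably needed. Second, the paths $\Gamma_i$ along which $Y$ moves between covered regions are no longer free, since $L$ is much larger than $v$. The variational problem should therefore include a connectivity constraint.

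\paragraph{Limit shape.} For the inclusion at time $n$ alone, rearrangement reduces the problem to balls, as in \eqref{radial}. This argument does not apply when $k\ge2$, because rearranging each $f_i$ may shrink the sets $\{F_i\ge1\}$. Conditionally on $\cN_n$, is the rescaled range of $Y$ nevertheless close to a ball? Is there a closed formula for $\chi_d$?

\paragraph{Dimension one.} The simulations of \cite{BK} suggest that $Q(n)$ decays like $n^{-1.45}$ when $d=1$. Our methods give no information on this exponent, since confinement on each dyadic scale then has a cost of order one.

\end{document}
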